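# Irrationality of the missing labels of SU(3) and the limits of explicit recoupling formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multiple sum formulas for the $6j$, $9j$ and $12j$ coefficients of SU(2) rest on the rational spectra of the intermediate angular momenta. It is proved that SU(3) has no labels of this kind. For the outer multiplicity problem SU(3)×SU(3)⊃SU(3), and for the chain SU(3)⊃SO(3), every Hermitian missing label operator in the enveloping algebra, of whatever degree, has irrational eigenvalues. If its coefficients are algebraic, the fraction of rational eigenvalues tends to zero. This settles a conjecture usually attributed to Racah. As a consequence, the Clebsch–Gordan multiplicities of a simple compact group of rank at least three cannot be resolved by Hermitian operators with rational spectra. For three angular momenta, only the three binary coupling schemes survive in the classical limit. The proof turns rational eigenvalues into a period of a holomorphic differential equal to an algebraic multiple of $\pi$, which transcendence theory forbids.

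## I. INTRODUCTION

Every recoupling coefficient of SU(2) is a square root multiplied by a finite sum of ratios of factorials. Racah's single sum for the $6j$ coefficient and the triple sum of Ališauskas and Jucys [2] for the $9j$ coefficient are the classical examples. Ališauskas [1] added six further triple sums, fourfold and fivefold sums for the $12j$ coefficients, and their $q$-analogs. All these formulas depend on one circumstance. The multiplicities are resolved by Hermitian operators, such as $({\bf J}_1+{\bf J}_2)^2$, whose eigenvalues are rational. The coupled states are therefore orthogonal and have rational components, apart from normalization.

The triple sum was first found in a multiplicity-free coupling of Sp(4), and the summation lemmas of Ref. [1] come from work on the isofactors of $u_q(3)$. The larger aim of that work is a comparable calculus for groups of higher rank, where multiplicities cannot be avoided. One approach uses the analytical bases of Elliott and of Bargmann and Moshinsky, or the canonical tensor operators [3–5], and orthogonalizes afterwards. The other diagonalizes a Hermitian *missing label operator* taken from the enveloping algebra [6–9].

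The cubic and quartic operators used in the second approach have irrational eigenvalues. The conjecture that no other choice does better is usually attributed to Racah [6]. Tables cannot decide it, since an operator of high degree can be adjusted at will on any finite list of multiplicity spaces, and we know of no earlier proof. The closest structural results are the integrity basis of Judd *et al.* [7] and the description of the outer multiplicity algebra, with its $E_6$ symmetry, by Crampé, Poulain d'Andecy and Vinet [10]. The same question arises for the symmetrical coupling of three angular momenta [11]. For the lowest operator of that problem, the Bohr–Sommerfeld periods are known to be elliptic integrals [12].

This paper proves the conjecture for operators of arbitrary degree. If many eigenvalues are rational, the Bohr–Sommerfeld rule forces a period of the classical motion to be an algebraic multiple of $\pi$. For SU(3), however, this period is always the integral of a holomorphic differential on a compact curve. Wüstholz's theorem shows that the two facts are incompatible. For SU(2) the differential can have poles, and it has them only for the binary couplings.

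In Sec. II the results are stated and the classical invariants are collected. The periods are determined in Sec. III, and the poles of the differential are examined in Sec. IV. Section V completes the proofs and derives the consequences for explicit formulas, symmetrical coupling and higher rank. The two main theorems taken from the literature are stated in the Appendices.

## II. PRELIMINARIES

### A. Missing label operators

We treat three chains $G\supset K$, each with one missing label:

- (a) SU(2)×SU(2)×SU(2) ⊃ SU(2);
- (b) SU(3) ⊃ SO(3);
- (c) SU(3)×SU(3) ⊃ SU(3).

The embeddings in (a) and (c) are diagonal. Let $\mathcal A$ be the algebra of $K$-invariants in the complex enveloping algebra $U(\mathfrak g)$ of $G$. It acts on every multiplicity space $\mathrm{Hom}_K(V',V)$, where $V$ and $V'$ are irreducible representations (irreps) of $G$ and $K$.

Let $\mathcal Z\subset\mathcal A$ be generated by the Casimir operators $C_1,\dots,C_s$ of $G$ and $K$, where $s=4,3,6$, respectively. We take them Hermitian, with integer eigenvalues. A *missing label operator* is a Hermitian element $X\in\mathcal A$ which is not a scalar on at least one multiplicity space. In particular $X\notin\mathcal Z$.

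Eigenvalues are counted in the usual boson realization. Each factor SU(2) of $G$ is built from two oscillators. Each factor SU(3) is built from six oscillators $a_{i\alpha}$, $i=1,2,3$, $\alpha=1,2$, its generators being the traceless part of $\sum_\alpha a^\dagger_{i\alpha}a_{j\alpha}$. The number of oscillators is $r=6,6,12$, and every irrep of $G$ occurs. Let $\rho_X(R)$ be the fraction of rational numbers among the eigenvalues of $X$, counted with multiplicity, on the states with at most $R$ quanta.

**Theorem 1.** *In cases (b) and (c), every missing label operator $X$ has irrational eigenvalues. If the coefficients of $X$ in terms of the usual generators are algebraic numbers, then $\rho_X(R)\to0$ as $R\to\infty$.*

The *symbol* of an element of $U(\mathfrak g)$ is its leading homogeneous part, regarded as a polynomial on $\mathfrak g^*$. Let $c_1,\dots,c_s$ be the symbols of the Casimir operators, and put $\mathcal Z_0=\mathbb C[c_1,\dots,c_s]$.

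Given $X$, choose $Z\in\mathcal Z$ so that $X'=X-Z$ has the least possible degree. We may take $Z$ Hermitian, and with algebraic coefficients if $X$ has them. The symbol $H$ of $X'$ does not lie in $\mathcal Z_0$ and is unique modulo $\mathcal Z_0$. We call it the *classical limit* of $X$.

**Theorem 2.** *In case (a), let $X$ be a missing label operator with algebraic coefficients such that $\rho_X(R)\not\to0$. Then its classical limit is a polynomial in $c_1,\dots,c_4$ and one of the three functions $({\bf J}_i+{\bf J}_k)^2$.*

### B. A commuting set

The following $r-1$ operators $P_1,\dots,P_{r-1}$ commute with one another and with $\mathcal A$:

- (a) the three boson numbers, ${\bf J}^2$ and $J_z$;
- (b) the three Gelfand–Tsetlin operators of the group U(2) acting on the index $\alpha$, together with ${\bf L}^2$ and $L_z$;
- (c) three such U(2) operators for each factor, and the five Gelfand–Tsetlin operators of $K$.

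We normalize them to have integer eigenvalues. The total boson number is a linear combination of them, and each $C_i$ is a polynomial in them. Their symbols $p_i$ are polynomials on the oscillator phase space $\mathbb R^{2r}$. The image of this space in $\mathfrak g^*$ is Zariski dense, so polynomials on $\mathfrak g^*$ can be identified with their pullbacks.

Among the $p_i$, there are $s$ which are functionally equivalent to $c_1,\dots,c_s$. The others are independent along a generic orbit of the product of $K$ and the groups U(2), and all $K$-invariants on $\mathfrak g^*$ are constant on such an orbit. This gives the following property.

(∗) *If the $K$-invariant polynomials $h_1,\dots,h_m$ on $\mathfrak g^*$ are algebraically independent over $\mathcal Z_0$, then $p_1,\dots,p_{r-1},h_1,\dots,h_m$ are functionally independent.*

### C. Classical invariants

**Lemma 1.** *There are $K$-invariants $x,y,z$ with algebraic coefficients, of degrees $(2,2,3)$ in case (a) and $(3,4,6)$ in cases (b) and (c), with the following properties. The functions $c_1,\dots,c_s,x,y$ are algebraically independent. Every invariant is uniquely of the form $A+zB$ with $A,B\in\mathcal Z_0[x,y]$. Moreover,*
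$$z^2=f(x,y;c),\qquad \{x,y\}=\kappa z, \tag{2.1}$$
*where $\kappa$ is a nonzero algebraic number and*
$$f(x,y;0)=\begin{cases}-2xy(x+y)&\text{in case (a)},\\ \alpha x^4+\beta y^3,\quad\alpha\beta\ne0,&\text{in cases (b), (c)}.\end{cases} \tag{2.2}$$

*Proof.* (a) Take $x={\bf J}_1\cdot{\bf J}_2$, $y={\bf J}_2\cdot{\bf J}_3$ and $z={\bf J}_1\cdot({\bf J}_2\times{\bf J}_3)$. The description of the invariants is classical, and $z^2$ is the Gram determinant.

(b) Write a traceless matrix as $M=Q+\hat L$, where $Q$ is symmetric and $\hat Lv=L\times v$. By Ref. [7], the invariants form a free module with basis $1$ and $z=\det(L,QL,Q^2L)$ over the polynomial ring in
$$L\cdot L,\quad \mathrm{tr}\,Q^2,\quad \mathrm{tr}\,Q^3,\quad x=L\cdot QL,\quad y=L\cdot Q^2L .$$
The Casimir symbols are proportional to $L\cdot L$, $\mathrm{tr}\,M^2=\mathrm{tr}\,Q^2-2L\cdot L$ and $\mathrm{tr}\,M^3=\mathrm{tr}\,Q^3+3x$. When they vanish, the Cayley–Hamilton theorem gives $Q^3=-x\cdot\mathbb 1$. The Gram determinant is then
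$$z^2=\det\begin{pmatrix}0&x&y\\x&y&0\\y&0&-x^2\end{pmatrix}=x^4-y^3 .$$

(c) Let $M,N$ be traceless $3\times3$ matrices. By Teranishi's theorem [13], their invariants form a free module, with generators of degrees 0 and 6, over the polynomial ring in the seven traces of degrees 2 and 3 and $y=\mathrm{tr}\,M^2N^2$. The seven traces can be replaced by the six Casimir symbols and $x=\mathrm{tr}\,M^2N$.

These eight generators are even under transposition, while $z=\mathrm{tr}\,[M,N]^3$ is odd. The examples below show that $z\ne0$. Hence $z$ can serve as the generator of degree 6, and $z^2\in\mathcal Z_0[x,y]$. By its degree, $f(x,y;0)=\alpha x^4+\beta y^3$.

In terms of matrix units, all $c_i$ vanish on the two pairs
$$M=E_{12}+E_{23},\ N=E_{21}-E_{32};\qquad M=E_{23}-E_{31},\ N=E_{31}-E_{12}.$$
The first has $x=0$ and $z=-6$, so $\beta\ne0$. The second has $y=0$ and $z=3$, so $\alpha\neq0$.

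In all three cases transposition reverses the Poisson bracket, fixes $c_i,x,y$, and changes the sign of $z$. Thus $\{x,y\}$ is odd and has the degree of $z$, so it equals $\kappa z$. If $\kappa$ were zero, property (∗) would give $r+1$ independent commuting functions on $\mathbb R^{2r}$, which is impossible. ∎

For fixed values $c$ of the Casimir symbols, let $S_c\subset\mathbb C^3$ be the surface $z^2=f(x,y;c)$. On its smooth part the Poisson bracket is that of the form
$$\omega=\frac{dx\wedge dy}{\kappa z}. \tag{2.3}$$
A polynomial $H$ generates a flow along each level curve $H=E$ of $S_c$. The *time form* $\tau$ on this curve is the differential which takes the value 1 on the Hamiltonian vector field. Equivalently, $\omega=\pm\,dH\wedge\tau$.

## III. RATIONAL EIGENVALUES AND CLASSICAL PERIODS

In this section $X=Z+X'$ is a missing label operator with algebraic coefficients, in any of the three cases, and $\rho_X(R)\not\to0$.

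### A. Dependence on the action variables

By Lemma 1, an invariant outside $\mathcal Z_0$ is transcendental over $\mathcal Z_0$. Hence the components of
$$\Phi=(p_1,\dots,p_{r-1},H)$$
are independent, by (∗). Put $\hbar=1/R$, and multiply each operator of degree $D$ in the bilinears $a^\dagger a$ by $\hbar^D$. The Bohr–Sommerfeld theorem of Appendix A then applies to $P_1,\dots,P_{r-1},X'$.

The critical values of $\Phi$ lie in a proper algebraic set, whose preimage has measure zero. The number of joint eigenvalues belonging to a family of regular tori is asymptotic to $(2\pi\hbar)^{-r}$ times its volume. The same law gives the number of all states with at most $R$ quanta. Thus finitely many families of tori account for all but an arbitrarily small fraction of these states.

Consequently there are a family of tori with actions $I=(I_1,\dots,I_r)$, a cube $\mathcal B$ in the space of actions, a number $\delta>0$, and a sequence $\hbar\to0$ with the following property. At least $\delta\hbar^{-r}$ of the points $n\in\mathbb Z^r$ with $\hbar n\in\mathcal B$ correspond to rational eigenvalues of $X$. We call these points *marked*.

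Let $Y$ be one of the $P_i$ or an element of $X'+\mathcal Z$, of degree $D$ and with symbol $\sigma$. Its eigenvalue at the point $n$ is
$$F_\hbar(n)+O(\hbar^\infty),\qquad F_\hbar(n)\sim\hbar^{-D}\bigl[\sigma(\hbar n)+\hbar\,\sigma_1(\hbar n)+\cdots\bigr], \tag{3.1}$$
where $\sigma$ is expressed through the actions. It is real-analytic. It is also homogeneous of degree $D$, because a dilation of phase space multiplies the actions and the bilinears by the same factor.

The next lemma adapts the finite difference argument of Dörge's proof of Hilbert's irreducibility theorem [14].

**Lemma 2.** *If $Y$ has algebraic coefficients and its eigenvalues at the marked points are rational, then $\sigma$ is a polynomial in $I$ with rational coefficients.*

*Proof.* For some positive integer $C$, the matrix of $CY$ in the basis of unnormalized boson monomials has algebraic integer entries. Its eigenvalues are algebraic integers, so the rational eigenvalues of $Y$ lie in $C^{-1}\mathbb Z$.

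Divide $\mathbb Z^r$ into cubic tiles of a fixed side $W$. Call a tile *good* if it has more than $DW^{r-1}$ marked points. If $W$ is large enough, the remaining tiles contain at most half of the marked points. The good tiles, scaled by $\hbar$, then have total volume at least $\delta/2$.

A nonzero polynomial of degree at most $D$ has at most $DW^{r-1}$ zeros in a tile. Hence the coefficients of such a polynomial are rational linear combinations of its values at the marked points of a good tile. With the origin at the corner of the tile, only finitely many configurations of marked points occur. The coefficients in these combinations can therefore be taken from a fixed finite set.

By (3.1), the derivatives of $F_\hbar$ of order $D+1$ are $O(\hbar)$. On a tile, $F_\hbar$ thus differs by $O(\hbar)$ from its Taylor polynomial of degree $D$ at the corner $n$. If the tile is good, the Taylor coefficients lie within $O(\hbar)$ of $C_0^{-1}\mathbb Z$, for a fixed integer $C_0$. Those of order $|\mu|=D$ equal
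$$\partial^\mu\sigma(\hbar n)/\mu!+O(\hbar).$$

The points which belong to scaled good tiles for infinitely many $\hbar$ form a set of measure at least $\delta/2$. On this set $\partial^\mu\sigma/\mu!$ takes values in $C_0^{-1}\mathbb Z$. By analyticity each of these derivatives is a rational constant. Since $\sigma$ is homogeneous of degree $D$, the lemma follows. ∎

Lemma 2 shows that the $p_i$, and hence the $c_i$, are rational polynomials in $I$.

Now apply it to $X$. Suppose first that $\deg Z>\deg X'$. The symbol of $X$ is then a linear combination of monomials in the $c_i$. These monomials are linearly independent rational polynomials in $I$, so the coefficients of the combination are rational. Subtract the corresponding polynomial in the Casimir operators from both $X$ and $Z$. This lowers the degree of $Z$ and keeps the marked eigenvalues rational.

After finitely many steps $\deg Z\le\deg X'$. The symbol of $X$ then differs from $H$ by an element of $\mathcal Z_0$ with algebraic coefficients, and Lemma 2 gives
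$$\Phi=g_0(I),\qquad g_0\ \text{a polynomial map with algebraic coefficients}. \tag{3.2}$$

### B. The periods

**Lemma 3.** *For a Zariski dense set of algebraic points $c$, the function $H$ is not constant on $S_c$, and for infinitely many algebraic $E$ the curve $H=E$ of $S_c$ contains a closed path $\gamma$ with*
$$\oint_\gamma\tau=2\pi\theta,\qquad \theta\ \text{algebraic},\quad\theta\neq0. \tag{3.3}$$

*Proof.* The values of $\Phi$ on our family of tori fill an open set. Choose in it algebraic values of $p_1,\dots,p_{r-1}$ such that $H$ is not constant on the corresponding surface $S_c$. The points $c$ so obtained are Zariski dense. Then choose an algebraic value $E$ of $H$ in the available interval. The singular points of $S_c$ are isolated (see Sec. IV A), so, with finitely many exceptions, the curve $H=E$ avoids them and the critical points of $H$.

The actions of the chosen torus form a nondegenerate solution of Eq. (3.2). They are therefore algebraic, and so is the inverse of the Jacobian matrix of $g_0$ at this solution. Some entry $\theta=\partial I_a/\partial H$ of that inverse is nonzero.

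The flow of $I_a$ has period $2\pi$. Its vector field is $\theta$ times that of $H$, plus a combination of those of the $p_i$. The latter leave $x,y,z$ unchanged. An orbit of $I_a$ thus projects to a closed path on the curve $H=E$, along which the flow of $H$ runs for the time $2\pi\theta$. ∎

## IV. POLES OF THE TIME FORM

**Lemma 4.** *Let $H$ be a nonconstant polynomial function on one of the surfaces $S_c$. In cases (b) and (c), for all but finitely many $E$, the form $\tau$ is holomorphic on the smooth projective completion of each component of the curve $H=E$. In case (a) the same holds unless $H$ Poisson-commutes on $S_c$ with $x$, $y$ or $x+y$.*

The proof occupies this section. We treat $E$ as an indeterminate and work over the algebraic closure of $\mathbb C(E)$. A holomorphic form on the generic curve specializes to a holomorphic form for all but finitely many values of $E$.

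### A. Coordinates at infinity

Give $x,y,z$ their degrees $d_x,d_y,d_z$ as weights, the $c_i$ now being constants. In every case
$$d_x+d_y-d_z=1. \tag{4.1}$$
Write $H=A(x,y)+zB(x,y)$, and let $d\ge1$ be its weighted degree. Its leading part $H_0$ is a nonzero function on the cone $S_0$. By (2.2), this cone is smooth outside the origin.

Introduce a variable $w$ of weight 1 and put $\hat x=w^{d_x}x$, $\hat y=w^{d_y}y$, $\hat z=w^{d_z}z$. The equation of $S_c$ becomes that of a weighted homogeneous threefold $\hat S\subset\mathbb C^4$, whose section $w=0$ is $S_0$. Likewise $H=\hat H/w^d$, where $\hat H$ is a polynomial equal to $H_0$ at $w=0$.

Let $p\ne0$ be a point of $S_0$. Fixing a coordinate which is nonzero at $p$ cuts out a surface $\Sigma\subset\hat S$. It is smooth near $p$ and transversal to the scaling, and it has local coordinates $(w,t)$ centred at $p$. Finitely many such slices cover a neighbourhood of infinity in $S_c$. In particular, the singular locus of $S_c$ is bounded, hence finite. The generic level curve avoids it and the critical points of $H$, so $\tau$ can have poles only at infinity.

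The form $dw\wedge d\hat x\wedge d\hat y/\hat z$ is holomorphic and nowhere zero on the smooth part of $\hat S$. By (4.1), its contraction with the generator of the scaling is $w^2dx\wedge dy/z$. Restricting to $\Sigma$, we obtain
$$\omega=u(w,t)\,\frac{dw\wedge dt}{w^2},\qquad u(0,0)\ne0. \tag{4.2}$$

### B. Branches of the level curve

Every branch at infinity of the curve $H=E$ lifts to one of these slices, at a point $p$ with $H_0(p)=0$. Let $k$ be the order of $\hat H(0,t)$ at $t=0$. The Weierstrass and Puiseux theorems give
$$\hat H(w,t)-Ew^d=\text{unit}\cdot\prod_{i=1}^k\bigl(t-t_i(w;E)\bigr), \tag{4.3}$$
where the $t_i$ are series in positive fractional powers of $w$, with coefficients algebraic over $\mathbb C(E)$.

Consider the branch $t_1$. Let $\nu$ be the exponent of its first term whose coefficient depends on $E$. Such a term exists, because $\hat H(w,t_1)=Ew^d$. From (4.2), on this branch
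$$\tau=\pm\frac{u}{w^2}\,\frac{\partial t_1}{\partial E}\,dw=O(w^{\nu-2})\,dw. \tag{4.4}$$
If $\nu>1$, the order of $\tau$ in a local parameter of the branch exceeds $-1$, so $\tau$ is holomorphic there.

Let $E'$ be a second indeterminate. Substituting $t=t_1(w;E)$ in Eq. (4.3) written for $E'$, we find
$$(E-E')\,w^d=\text{unit}\cdot\prod_{i=1}^k\bigl(t_1(w;E)-t_i(w;E')\bigr). \tag{4.5}$$
The coefficient of $w^\nu$ in $t_1(w;E)$ is transcendental over $\mathbb C(E')$. Each factor of the product therefore has order at most $\nu$, and
$$\nu\ge d/k. \tag{4.6}$$
This estimate is an elementary instance of Corti's inequality for mobile linear systems [15].

### C. The bound for $k$

By (2.2), $S_0$ is a Kleinian singularity $\mathbb C^2/\Gamma$ [16]. In cases (b) and (c), $\Gamma$ is the binary tetrahedral group. In case (a) it is the quaternion group. The functions $x,y,z$ become invariant binary forms of degrees $2d_x,2d_y,2d_z$, and $H_0$ becomes an invariant form of degree $2d$. The quotient map is unramified outside the origin, so $k$ is the multiplicity of a root of this form on the projective line.

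In cases (b) and (c), every orbit of $\Gamma$ on the projective line has at least four points. Hence $4k\le2d$, and (4.6) gives $\nu\ge2$. This proves Lemma 4 for SU(3).

In case (a), every orbit has at least two points, so $k\le d$. There are exactly three orbits with two points, and they consist of the roots of $x$, of $y$ and of $x+y$.

Suppose that $\tau$ has a pole. On the corresponding branch $\nu\le1$, and therefore $k=d$ and $\nu=1$. All roots of $H_0$ then lie in one orbit with two points. After a permutation of the three angular momenta, they are the roots of $x$. Every branch at infinity thus lifts to the slice $\hat y=1$ at the point $\hat x=\hat z=0$, where we may take $t=\hat z$.

Each of the $d$ factors in (4.5) now has order exactly 1. So the series $t_i$ agree with one another in all terms of exponent less than 1. The set of these series is stable under the conjugations of the fractional powers of $w$. Their common part can therefore contain no exponent between 0 and 1, and all $t_i$ are $O(w)$.

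On the slice, Eq. (2.1) reads $t^2=-2\hat x(\hat x+1)+O(w^2)$. Hence $\hat x=O(w^2)$ on every branch, and $x=\hat x/w^2$ has no poles on the completed curve. It is then constant on each component of the generic level curve, which means that $\{H,x\}=0$ on $S_c$. This completes the proof of Lemma 4. ∎

## V. THE MAIN THEOREMS AND THEIR CONSEQUENCES

### A. Proof of Theorem 1

Let $X$ have algebraic coefficients, and suppose that $\rho_X(R)\not\to0$. Lemmas 3 and 4 yield a smooth projective curve and a holomorphic form $\tau$ on it, both defined over the algebraic numbers, with a period of the form (3.3). This contradicts Lemma 5 of Appendix B.

Now let the coefficients of $X$ be arbitrary, and suppose that all its eigenvalues are rational. The Hermitian elements of $\mathcal A$ of degree at most $\deg X$ form a real vector space, which has a basis of elements with algebraic coefficients. Consider the condition that an element $\tilde X$ of this space has the same characteristic polynomial as $X$ on every multiplicity space.

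This is a system of polynomial equations with real algebraic coefficients. It is equivalent to a finite subsystem, and it has the real solution $X$. Since the real algebraic numbers form a real closed field, it also has a real algebraic solution $\tilde X$. This is a missing label operator with algebraic coefficients and $\rho_{\tilde X}\equiv1$, which has just been excluded. ∎

### B. Proof of Theorem 2

By Lemmas 3, 4 and 5, for a Zariski dense set of points $c$ the function $H$ commutes on $S_c$ with one of $x$, $y$, $x+y$. One of the three alternatives holds on a Zariski dense set, hence identically. After a permutation we may assume that $\{x,H\}=0$.

For $H=A+zB$, Eq. (2.1) gives
$$\{x,H\}=\kappa\bigl(z\,\partial_yA+f\,\partial_yB+\tfrac12B\,\partial_yf\bigr).$$
Thus $A$ and $B^2f$ do not depend on $y$. Since $f$ does, $B=0$ and $H\in\mathcal Z_0[x]$. Finally, $({\bf J}_1+{\bf J}_2)^2$ equals $2x$ modulo $\mathcal Z_0$. ∎

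### C. Explicit formulas and symmetrical coupling

The formulas of Refs. [1, 2] arise from states which are proportional to rational combinations of boson monomials. Call such states *rational*. The Gelfand–Tsetlin states of SU(3) are of this kind.

**Corollary 1.** *In cases (b) and (c), let $X$ be a missing label operator with coefficients in $\mathbb Q(i)$. In any eigenbasis of $X$ on the states with at most $R$ quanta, the fraction of rational states tends to zero as $R\to\infty$.*

*Proof.* The matrix of $X$ in the basis of monomials has entries in $\mathbb Q(i)$. The eigenvalue of a rational eigenvector is real and lies in $\mathbb Q(i)$, so it is rational. Theorem 1 now applies. ∎

Thus the coefficients of these eigenstates cannot be written as a normalization factor times a finite sum of ratios of factorials, however many summations are allowed.

**Corollary 2.** *Let $X$ be a Hermitian rotation-invariant polynomial in three or more angular momenta, with algebraic coefficients and symmetric under their permutations. If all its eigenvalues are rational, then it is a scalar on every multiplicity space in which only three of the angular momenta are nonzero.*

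*Proof.* Setting the other momenta equal to zero gives a symmetric Hermitian element of the algebra $\mathcal A$ of case (a). If it were a missing label operator, its classical limit $H$ would be symmetric modulo $\mathcal Z_0$. By Theorem 2, $H$ would then lie in $\mathcal Z_0[x]\cap\mathcal Z_0[y]=\mathcal Z_0$, a contradiction. ∎

### D. Groups of higher rank

The Dynkin diagram of a simple compact group of rank at least three contains two simple roots $\alpha_1,\alpha_2$ joined by a single edge. We use the standard reduction of tensor product multiplicities to the corresponding Levi subalgebra.

**Corollary 3.** *Let $\mathfrak g$ be the complexified Lie algebra of such a group. Let $X\in U(\mathfrak g\oplus\mathfrak g)$ be Hermitian and invariant under the diagonal subgroup, with only rational eigenvalues. Then $X$ is a scalar on the multiplicity space of $V_\eta$ in $V_\lambda\otimes V_\mu$ whenever $\lambda+\mu-\eta$ is a combination of $\alpha_1$ and $\alpha_2$. These spaces have unbounded dimension, so no family of such operators resolves the Clebsch–Gordan multiplicities.*

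*Proof.* Write $\mathfrak g=\mathfrak n^-\oplus\mathfrak l\oplus\mathfrak n^+$, where $\mathfrak l=\mathfrak{sl}_3\oplus\mathfrak z$ is the Levi subalgebra and $\mathfrak z$ is its centre. Let $V^0_\lambda\subset V_\lambda$ be the irreducible $\mathfrak l$-module generated by the highest vector. It is annihilated by $\mathfrak n^+$.

For the indicated weights $\eta$, the highest vectors of weight $\eta$ in $V_\lambda\otimes V_\mu$ are exactly the $\mathfrak l$-highest vectors of that weight in $V^0_\lambda\otimes V^0_\mu$. The multiplicity space is therefore one of case (c), and all multiplicity spaces of case (c) occur.

Order the generators in $X$ with those of $\mathfrak n^-$ on the left and those of $\mathfrak n^+$ on the right. Since $X$ has weight zero, every term outside $U(\mathfrak l\oplus\mathfrak l)$ contains a generator from $\mathfrak n^+$ and annihilates $V^0_\lambda\otimes V^0_\mu$. The remaining part is Hermitian and $\mathfrak l$-invariant. It acts as an element $X_\zeta$ of the algebra $\mathcal A$ of case (c). Here $\zeta$ is the character of $\mathfrak z\oplus\mathfrak z$, the dependence on $\zeta$ is polynomial, and $X_\zeta$ is Hermitian for real $\zeta$.

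Fix a multiplicity space of case (c), and let $\chi(T;\zeta)$ be the characteristic polynomial of $X_\zeta$ on it. The character $\zeta$ is an invertible rational affine function of the remaining Dynkin labels of $\lambda$ and $\mu$. These labels run over all nonnegative integers, and at all these points the roots of $\chi$ are rational.

It follows that $\chi$ has rational coefficients. By Hilbert's irreducibility theorem it splits into linear factors over $\mathbb Q(\zeta)$, and, being monic, over $\mathbb Q[\zeta]$. Hence $X_\zeta$ has only rational eigenvalues for every rational $\zeta$, on every multiplicity space. By Theorem 1 it is a scalar on each of them. ∎

## VI. CONCLUDING REMARKS

The difference between SU(2) and SU(3) has been reduced to a property of two finite groups. The quaternion group has three orbits of two points on the projective line. They produce the three couplings $({\bf J}_i+{\bf J}_k)^2$ on which the formulas for the $3nj$ coefficients are built. The tetrahedral group has no orbit of fewer than four points, and so SU(3) has no such coupling.

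The results concern Hermitian operators that are polynomial in the generators. They do not affect nonorthogonal bases, or the canonical tensor operators, which are not defined by such an operator.

Several questions remain open. Theorem 2 determines only the classical limit, and not the operator itself. Corollary 3 does not cover Sp(4) and $G_2$. We expect, but have not proved, that the algebraic degrees of the eigenvalues in Theorem 1 are unbounded.

## APPENDIX A: THE BOHR–SOMMERFELD THEOREM

The following statement is due to Colin de Verdière and Charbonnel; see also Vũ Ngọc [17].

Let $Q_1,\dots,Q_r$ be commuting self-adjoint $\hbar$-pseudodifferential operators on $\mathbb R^r$ whose symbols are polynomials in the coordinates $q$, the momenta $\xi$ and $\hbar$. Suppose that the oscillator number operator, multiplied by $\hbar$, is a linear combination of them. Let $\Phi$ be the map formed by their principal symbols.

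Every regular value of $\Phi$ has a neighbourhood $U$ with the following properties. Each connected component of $\Phi^{-1}(U)$ is fibred by Lagrangian tori. It carries real-analytic actions $I_a=(2\pi)^{-1}\oint_{\gamma_a}\xi\,dq$, and $\Phi=g_0(I)$ for a diffeomorphism $g_0$. For each component there is a smooth map
$$g(I;\hbar)\sim g_0(I)+\hbar g_1(I)+\hbar^2g_2(I)+\cdots, \tag{A1}$$
the expansion holding with all derivatives. Up to $O(\hbar^\infty)$, the joint eigenvalues in $U$, counted with multiplicity, are the points $g(\hbar n;\hbar)$, $n\in\mathbb Z^r$, of all the components.

The theorem is usually stated for a connected fibre, and its proof is microlocal. If there are several components, take a pseudodifferential cutoff equal to 1 near one of them and to 0 near the others. On the spectral subspace belonging to a smaller neighbourhood, it is, modulo $O(\hbar^\infty)$, a projector commuting with the $Q_i$. The components therefore contribute separately.

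## APPENDIX B: PERIODS OF HOLOMORPHIC FORMS

We use Wüstholz's analytic subgroup theorem [18] in the following form. Let $\mathcal G$ be a commutative algebraic group over $\overline{\mathbb Q}$, and let $\mathfrak b$ be a $\overline{\mathbb Q}$-subspace of its Lie algebra. If $v\in\mathfrak b\otimes\mathbb C$ and $\exp v$ is an algebraic point, then there is a connected algebraic subgroup $\mathcal H$ such that $\mathrm{Lie}\,\mathcal H\subset\mathfrak b$ and $v\in\mathrm{Lie}\,\mathcal H\otimes\mathbb C$.

The following consequence is well known.

**Lemma 5.** *Let $\tau$ be a holomorphic form on a smooth projective curve, both defined over $\overline{\mathbb Q}$. If $\oint_\gamma\tau=2\pi\theta$ with $\theta$ algebraic, then $\theta=0$.*

*Proof.* Let $J$ be the Jacobian of the curve, and put $\mathcal G=\mathbb G_m\times J$. The Lie algebra of $J$ is dual to the space of holomorphic forms, and $\gamma$ defines a vector in it with $\exp\gamma=0$. The vector $v=(2\pi i,\gamma)$ lies in the complexification of
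$$\mathfrak b=\{(a,b):\ b(\tau)=-i\theta a\},$$
and $\exp v$ is the identity.

Let $\mathcal H$ be the subgroup supplied by the theorem. Its projection to $\mathbb G_m$ is not constant, since $2\pi i\neq0$. So $\mathcal H$ is not an abelian variety, and it must contain $\mathbb G_m\times\{0\}$. Then $(1,0)\in\mathfrak b$, which gives $\theta=0$. ∎
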